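\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\M}{\mathbf{M}}
\newcommand{\MCat}{\mathbf{M}\text{-}\mathbf{Cat}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hA}{\widehat{\mathcal{A}}}

\begin{document}
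\title[Mapping path categories and the Dwyer--Kan model structure]
{Mapping path categories and the Dwyer--Kan model structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of A.E. Stanculescu on the
existence and the fibrant objects of the Dwyer--Kan model structure
on small enriched categories. It rests on one construction, a comma
category of presheaves, which factorizes any enriched functor with
locally fibrant target as a Dwyer--Kan equivalence followed by a
Dwyer--Kan fibration. The base may be any combinatorial monoidal
model category with cofibrant unit that satisfies the monoid axiom;
it need not be simplicial.
\end{abstract}

\maketitle

The Dwyer--Kan model structure on the category of small categories
enriched over a monoidal model category $\M$ is known to exist under
several sets of hypotheses on $\M$. A standard tool for building it
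is the recognition theorem of D.M. Kan, which for locally presentable
categories reads as follows.

\begin{theorem}\label{kan}\cite[Theorem 2.1.19]{Ho}
Let $I$ and $J$ be sets of maps in a locally presentable category
$\cE$. Let $\W$ be a class of maps that contains the identities, is
closed under retracts and satisfies two out of three. If
\[
\cell(J)\subset\cof(I)\cap\W\qquad\text{and}\qquad
\inj(I)=\inj(J)\cap\W,
\]
then $\cE$ has a model structure with weak equivalences $\W$,
generating cofibrations $I$ and generating trivial cofibrations $J$.
\end{theorem}

For enriched categories the hard point, with this theorem or with
J.H. Smith's variant of it, is to show that attaching a new object
along an `interval' does not change the homotopy types of the old
hom objects. The proofs of J. Bergner \cite{Be}, A.E. Stanculescu
\cite{St1}, C. Berger and I. Moerdijk \cite{BM2} and F. Muro
\cite{Mu2} all do this by $(a)$ analysing pushouts of enriched
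categories and $(b)$ proving cofibrancy results for the endomorphism
monoids of cofibrant enriched categories. To describe the fibrant
objects or the fibrations, the first three also use the fact that
$(c)$ a homotopy equivalence in an enriched category can be made
coherent. J. Lurie's proof \cite[A.3.2]{Lu} assumes that all objects
of $\M$ are cofibrant. In this note we

(1) construct a factorization of enriched functors
(Proposition \ref{factor}), using a pullback of hom objects and the
Yoneda lemma, and

(2) deduce from it, with none of $(a)$, $(b)$ or $(c)$, the main
theorem of \cite{St1}, with two of its hypotheses removed
(Theorem \ref{main}).

The only result we import from the homotopy theory of enriched
categories is the model structure for a \emph{fixed} set of objects,
due to S. Schwede and B. Shipley.

Section 1 is formal. Its lifting argument is the one of
D.-C. Cisinski \cite{Ci} and A. Joyal that is presented in
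\cite[Lemma 1.1]{St1}. We observe that, as in Quillen's path object
argument, the factorizations it uses need not be cellular. For related
criteria see \cite[Theorem 3.1]{St2} and \cite{GMSV}. Section 2
contains the main theorem; the generating trivial cofibrations used
there are adapted from \cite[Section 4]{Mu2}. Section 3, which does
not depend on that theorem, contains the factorization. Comparing
endomorphism objects through a pullback of hom objects is a familiar
device (see, for instance, \cite[Section 3]{BM1}). The closest
constructions known to us are the path objects of Lurie for enriched
model categories \cite[A.3.4]{Lu} and of G. Tabuada for dg categories
(see \cite[Section 4]{Ta}). What is new, as far as we know, is the
use of a comma category over a \emph{local fibration}. This yields a
strict factorization over a general base, before any model structure
on all enriched categories is available.

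\section{Recognizing model categories from a factorization}

A class $\W$ of maps has the \emph{two out of six property} if
$sr,ts\in\W$ implies $r,s,t,tsr\in\W$. When $\W$ contains the
identities, this implies two out of three.

Let $\cE$ be a locally presentable category, $I$ a set of maps and
$\W$ a class of maps of $\cE$. Let $\cE_0$ be a class of objects
containing the terminal object $1$, and $\F$ a class of maps between
objects of $\cE_0$. We consider the following conditions.

$f0:$ $\W$ has the two out of six property, is closed under retracts
and contains $\inj(I)$.

$f1:$ A map with codomain in $\cE_0$ is in $\inj(I)$ if and only if
it is in $\F\cap\W$.

$f2:$ $\F$ is closed under composition, under retracts, and under
pullback along maps with domain in $\cE_0$.

$f3:$ Every map with codomain in $\cE_0$ factorizes as a map in $\W$
followed by a map in $\F$.

\begin{lem}\label{detect}
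Assume $f0$--$f3$. A map $i:A\to B$ in $\cof(I)$ lies in $\W$ exactly
when it has the left lifting property with respect to $\F$.
\end{lem}
\begin{proof}
Suppose that $i$ has the lifting property. By $f3$ applied to
$B\to 1$ there is a map $r:B\to B'$ in $\W$ with $B'\in\cE_0$. Write
$ri=pw$ with $w\in\W$ and $p\in\F$. A lift $d$ satisfies $di=w$ and
$pd=r$, so $i\in\W$ by two out of six.

Conversely, let $i\in\W$, and consider a commutative square from $i$
to a map $X\to Y$ in $\F$. Apply $f3$ first to $B\to Y$, obtaining
$B\to B'\to Y$, and then to $A\to B'\times_YX$:
\[
\xymatrix{
A \ar[r]^{\sim} \ar[d]_{i} & A' \ar[r] & B'\times_YX \ar[r] \ar[d]
& X \ar[d]\\
B \ar[rr]^{\sim} & & B' \ar[r] & Y
}
\]
The composite $A'\to B'$ is in $\F$ by $f2$ and in $\W$ by two out of
three, hence in $\inj(I)$ by $f1$. So there is a lift $B\to A'$, and
its composite with $A'\to X$ solves the original problem.
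\end{proof}

\begin{proposition}\label{recognize}
Assume $f0$--$f3$ and

$f4:$ There is a set $J\subset\cof(I)\cap\W$ such that
$\inj(J)\cap\W\subset\inj(I)$.

Then $\cE$ has a cofibrantly generated model structure with weak
equivalences $\W$ and cofibrations $\cof(I)$. A map with codomain in
$\cE_0$ is a fibration if and only if it belongs to $\F$.
\end{proposition}
\begin{proof}
By Lemma \ref{detect} the class $\cof(I)\cap\W$ is defined by a left
lifting property. It contains $J$, so it contains $\cell(J)$. We have
$\inj(I)\subset\inj(J)\cap\W$ by $f0$ and because $J\subset\cof(I)$.
Thus Theorem \ref{kan} applies.

The maps in $\F$ are fibrations by Lemma \ref{detect}. Let $p$ be a
fibration with codomain in $\cE_0$. Write $p=qw$ with $w\in\W$ and
$q\in\F$, and then $w=ri$ with $i\in\cof(I)$ and $r\in\inj(I)$. Here
$i$ is a trivial cofibration, and $qr\in\F$ by $f1$ and $f2$. By the
retract argument $p$ is a retract of $qr$, so $p\in\F$.
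\end{proof}

\section{Application: categories enriched over combinatorial
monoidal model categories}

\subsection{The base category}\label{base}

As in \cite{SS1} and \cite{St1}, monoidal model categories are closed
symmetric monoidal. From now on $\M$ is a monoidal model category
that is combinatorial (cofibrantly generated and locally presentable),
has a cofibrant unit $e$, and satisfies the monoid axiom
\cite[Definition 3.3]{SS1}. This axiom says that transfinite
compositions of pushouts of maps $j\otimes X$, with $j$ a trivial
cofibration and $X$ any object, are weak equivalences.

Put $\pi=Ho(\M)(e,-):\M\to Set$. We use two elementary facts about
model categories.

(M1) Consider two diagrams of the form $U\to V\leftarrow Z$, each
consisting of fibrant objects and with $Z\to V$ a fibration. An
objectwise weak equivalence between them induces a weak equivalence on
pullbacks (the dual of \cite[Lemma 5.2.6]{Ho}). In particular, the
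pullback of a weak equivalence between fibrant objects along a
fibration is a weak equivalence.

(M2) If $X$ is fibrant, every $\xi\in\pi X$ is represented by a map
$e\to X$. If $p:X\to Y$ is a fibration between fibrant objects and
$y:e\to Y$ represents the image of $\xi$, then, by lifting a homotopy,
$\xi$ has a representative $x$ with $px=y$.

\subsection{Dwyer--Kan maps and the main theorem}

The category $\MCat$ of small $\M$-categories is locally presentable
\cite{KL}, and its limits are computed on object sets and on hom
objects. We write $\MCat(S)$ for the subcategory of $\M$-categories
with object set $S$ and $\M$-functors that are the identity on $S$.
An $\M$-category or $\M$-functor has a property \emph{locally} if all
its hom objects, or all its maps of hom objects, have it.

Change of base along the lax monoidal functor $\M\to Ho(\M)$ turns an
$\M$-category $\cA$ into a $Ho(\M)$-category $Ho(\cA)$. Its underlying
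ordinary category is denoted by $[\cA]$, so that
$[\cA](x,y)=\pi\cA(x,y)$. A functor is an \emph{isofibration} if every
isomorphism starting at the image of an object $x$ lifts to an
isomorphism starting at $x$.

\begin{definition}
An $\M$-functor $f$ is a \emph{DK-equivalence} if it is locally a weak
equivalence and $[f]$ is essentially surjective. It is a
\emph{DK-fibration} if it is locally a fibration and $[f]$ is an
isofibration.
\end{definition}

Let $\mathcal{I}$ be the monoid $e$, viewed as an $\M$-category with
one object. For $X\in\M$ let $2_X$ be the $\M$-category on $\{0,1\}$
freely generated by the hom object $X$ from $0$ to $1$. An
$\M$-functor $2_X\to\cA$ is thus a pair of objects $x,y$ together with
a map $X\to\cA(x,y)$. Put
\[
I=\{\emptyset\to\mathcal{I}\}\cup
\{2_i:\ i\text{ a generating cofibration of }\M\}.
\]
Then $\inj(I)$ consists of the $\M$-functors that are surjective on
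objects and locally trivial fibrations. The following is the only
place where the monoid axiom enters.

\begin{theorem}\label{fixed}
{\rm (\cite[Proposition 6.3]{SS2}, \cite[Corollary 10.4]{Mu1})}
For every set $S$, the local weak equivalences and the local
fibrations are the weak equivalences and fibrations of a model
structure on $\MCat(S)$.
\end{theorem}

We can now state the main theorem.

\begin{theorem}\label{main}
Let $\M$ be a combinatorial monoidal model category with cofibrant
unit that satisfies the monoid axiom. Then there is a cofibrantly
generated model structure on $\MCat$ whose weak equivalences are the
DK-equivalences and whose class of cofibrations is $\cof(I)$. An
$\M$-category is fibrant if and only if it is locally fibrant, and a
map between fibrant objects is a fibration if and only if it is a
DK-fibration. This model structure is right proper whenever $\M$ is.
\end{theorem}
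\begin{proof}
We use Proposition \ref{recognize}, with $\W$ the DK-equivalences,
$\cE_0$ the locally fibrant $\M$-categories and $\F$ the DK-fibrations
between them. Note that a DK-fibration with codomain in $\cE_0$ has
its domain in $\cE_0$.

\emph{Step 1: conditions $f0$--$f3$.} An $\M$-functor $f$ is in $\W$
precisely when $Ho(f)$ is fully faithful and essentially surjective,
that is, an equivalence of $Ho(\M)$-categories. Equivalences in any
2-category have the two out of six property and are closed under
retracts. If $f\in\inj(I)$, then $[f]$ is fully faithful and surjective
on objects, so $f$ is a DK-equivalence and a DK-fibration. The converse
holds because an essentially surjective isofibration is surjective on
objects. This gives $f0$ and $f1$.

Fibrations and isofibrations are closed under composition and retracts,
hence so is $\F$. The rest of $f2$ is Proposition \ref{pullback}, and
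$f3$ is Proposition \ref{factor}.

\emph{Step 2: condition $f4$.} Let $\mathbb{H}$ be the set given by
Lemma \ref{small} below. For $\cH\in\mathbb{H}$ let $\cH_0$ be the full
subcategory on the object $0$; its inclusion in $\cH$ is in $\W$. By
the small object argument, choose a map $\cK\to\cH_0$ in $\inj(I)$ with
$\emptyset\to\cK$ in $\cof(I)$, and then a factorization of
$\cK\to\cH$ as
\[
\cK\xrightarrow{\ \delta_{\cH}\ }\cL\longrightarrow\cH
\]
with $\delta_\cH$ in $\cof(I)$ and $\cL\to\cH$ in $\inj(I)$. By two out
of three, $\delta_\cH\in\W$. Put
\[
J=\{\delta_\cH:\ \cH\in\mathbb{H}\}\cup
\{2_j:\ j\text{ a generating trivial cofibration of }\M\}.
\]
Each $2_j$ lifts against local fibrations and is a DK-equivalence, so
$J\subset\cof(I)\cap\W$.

Let $p:\cX\to\cY$ be in $\inj(J)\cap\W$. It is locally a trivial
fibration, and we must show that it is surjective on objects. Let
$\cY_0\subset\cY$ be the full subcategory on the objects in the image
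of $p$, so that $\cX\to\cY_0$ is in $\inj(I)$. Given an object $y$ of
$\cY$, choose $x$ with $px\cong y$ in $[\cY]$, and then
$\cH\in\mathbb{H}$ and $g:\cH\to\cY$ with $g(0)=px$ and $g(1)=y$. The
composite $\cK\to\cH\to\cY$ lands in $\cY_0$, so it lifts to $\cX$.
Lifting against $\delta_\cH$, we find that $\cL\to\cH\to\cY$ factors
through $p$. Since $\cL\to\cH$ is surjective on objects, $y$ is in the
image of $p$.

\emph{Step 3: fibrations.} Proposition \ref{recognize} now gives the
model structure, and shows that a map with locally fibrant codomain is
a fibration if and only if it is a DK-fibration. The terminal
$\M$-category $1$ is locally fibrant and $[1]$ is the terminal
category. Hence $\cA\to 1$ is a fibration if and only if $\cA$ is
locally fibrant.

\emph{Step 4: right properness.} By \cite[Lemma 9.4]{Bo}, a model
category is right proper as soon as weak equivalences are stable under
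pullback along fibrations between fibrant objects. Let $\M$ be right
proper, $p:\cX\to\cY$ a map in $\F$ and $g:\cB\to\cY$ a map in $\W$.
The projection $\cB\times_\cY\cX\to\cX$ is locally a weak equivalence
because $\M$ is right proper. For an object $x$ of $\cX$, choose an
isomorphism $px\cong gb$ in $[\cY]$ and lift it to an isomorphism
$x\cong x'$ in $[\cX]$ with $px'=gb$. Then $(b,x')$ is an object of the
pullback whose image is isomorphic to $x$. So the projection is in $\W$.
\end{proof}

The lemma used in Step 2 is a cardinality argument from
\cite[Section 4]{Mu2}. We include a proof.

\begin{lem}\label{small}
There is a set $\mathbb{H}$ of $\M$-categories $\cH$ on $\{0,1\}$, each
with $0\cong 1$ in $[\cH]$, that has the following property. Whenever
$y_0\cong y_1$ in $[\cY]$, there are $\cH\in\mathbb{H}$ and
$g:\cH\to\cY$ with $g(0)=y_0$ and $g(1)=y_1$.
\end{lem}
\begin{proof}
The category $\MCat(\{0,1\})$ is monadic over $\M^4$ by a monad that
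preserves filtered colimits. So it is locally presentable, and its
filtered colimits are computed on hom objects. Being combinatorial,
$\M$ has a fibrant replacement functor $R$ that preserves
$\lambda$-filtered colimits for all sufficiently large regular
cardinals $\lambda$ \cite[Proposition 2.3]{Du}. Choose such a $\lambda$
for which $\MCat(\{0,1\})$ is locally $\lambda$-presentable, and $e$
and a cylinder object $Ce$ are $\lambda$-presentable. Since $\pi X$ is
the coequalizer of $\M(Ce,RX)\rightrightarrows\M(e,RX)$, the functor
$\pi$ preserves $\lambda$-filtered colimits.

Let $\mathbb{H}$ be a set of representatives of the
$\lambda$-presentable objects $\cH$ of $\MCat(\{0,1\})$ with $0\cong1$
in $[\cH]$. Write the $\M$-category on $\{0,1\}$ with hom objects
$\cY(y_i,y_j)$ as a $\lambda$-filtered colimit of $\lambda$-presentable
objects $\cH_\alpha$. The isomorphism $y_0\cong y_1$ and its inverse
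come from some $[\cH_\alpha]$, and they become mutually inverse at a
later stage. That stage provides $\cH$ and $g$.
\end{proof}

\begin{remark}
{\rm Theorem 2.3 of \cite{St1} has the same conclusion as
Theorem \ref{main}. It assumes in addition that $\M$ receives a strong
monoidal left Quillen functor from simplicial sets, and that weak
equivalences of $\M$ are closed under transfinite composition.}
\end{remark}

\begin{remark}
{\rm Muro \cite[Theorem 1.1]{Mu2} proves that the model structure
exists even when the unit is not cofibrant, a case we do not treat. He
leaves open whether the fibrant objects are always the locally fibrant
ones. Theorem \ref{main} shows that they are when the unit is
cofibrant. It also gives, for every $\M$ as in \ref{base}, what
K. Strong \cite{Str} calls the naive fibration property.}
\end{remark}

\section{Mapping path categories}

An ordinary functor $f:A\to B$ factorizes through the category of
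triples $(a,b,u)$, where $u:fa\to b$ is an isomorphism. We now
construct the analogue of this for $\M$-functors. Of the preceding
results we use only (M1), (M2) and Theorem \ref{fixed}.

An \emph{arrow} $u:x\to y$ of an $\M$-category $\cC$ is a map
$e\to\cC(x,y)$. It has a class $[u]$ in $[\cC]$, and precomposition
with it gives maps $u^*:\cC(y,z)\to\cC(x,z)$. We call $u$ an
\emph{equivalence} if $[u]$ is invertible.

\begin{lem}\label{yoneda}
An arrow $u:x\to y$ of $\cC$ is an equivalence if and only if
$u^*:\cC(y,z)\to\cC(x,z)$ is a weak equivalence for every $z$.
\end{lem}
\begin{proof}
The image of $u^*$ in $Ho(\M)$ is precomposition with $[u]$ in
$Ho(\cC)$, so it is invertible if $[u]$ is. For the converse, apply
$\pi$ and use the Yoneda lemma in $[\cC]$.
\end{proof}

\begin{proposition}\label{factor}
Let $f:\cA\to\cB$ be a map of $\MCat$ with $\cB$ locally fibrant. Then
$f$ factorizes as a DK-equivalence followed by a DK-fibration.
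\end{proposition}
\begin{proof}
Let $f^*\cB$ have the objects of $\cA$ and the hom objects
$\cB(fa,fa')$. By Theorem \ref{fixed}, the map $\cA\to f^*\cB$
factorizes in $\MCat(Ob(\cA))$ as a local weak equivalence, which is a
DK-equivalence, followed by a local fibration. We may therefore assume
that \emph{$f$ is locally a fibration}.

\emph{Step 1: presheaves.} Let $\hA$ be the $\M$-category of
$\M$-functors $\cA^{op}\to\M$. Its limits, colimits, tensors and
cotensors are objectwise, and for $h_a=\cA(-,a)$ we have
$\hA(h_a,X)\cong X(a)$; see \cite[Chapters 2 and 3]{Ke}. Call a map of
presheaves a \emph{fibration} if it is one objectwise, and
\emph{anodyne} if it has the left lifting property with respect to
fibrations. Apply the small object argument to the maps
$j\otimes h_a$, with $j$ a generating trivial cofibration of $\M$. It
shows that every map of presheaves is an anodyne map followed by a
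fibration.

If $k:U\to V$ is anodyne and $q:X\to Z$ is a fibration, then
\begin{equation}\label{corner}
\hA(V,X)\longrightarrow\hA(V,Z)\times_{\hA(U,Z)}\hA(U,X)
\end{equation}
is a trivial fibration of $\M$. Indeed, lifting a cofibration
$K\to L$ of $\M$ against \eqref{corner} is adjoint to lifting $k$
against $X^L\to X^K\times_{Z^K}Z^L$, and the latter map is a fibration
by the pushout product axiom.

\emph{Step 2: the construction.} Let $N:\cB\to\hA$ be the $\M$-functor
$Nb=\cB(f-,b)$. The objects of $\cC$ are the triples $s=(a,b,u)$, where
$a$ is an object of $\cA$ and $u:fa\to b$ is an equivalence of $\cB$.
By the Yoneda lemma $u$ corresponds to a map $h_a\to Nb$. Choose a
factorization of this map,
\[
h_a\xrightarrow{\ k_s\ }X_s\xrightarrow{\ q_s\ }Nb,
\]
with $k_s$ anodyne and $q_s$ a fibration. For the triple
$\iota a=(a,fa,1_{fa})$, the map $h_a\to Nfa$ has components
$f_{x,a}$, so it is already a fibration. In this case we choose
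$X_{\iota a}=h_a$ and $k_{\iota a}=1$.

For $s=(a,b,u)$ and $t=(a',b',u')$ define $\cC(s,t)$ by the pullback
\[
\xymatrix{
\cC(s,t) \ar[rr] \ar[d]_{p} & & \hA(X_s,X_t) \ar[d]^{(q_t)_*}\\
\cB(b,b') \ar[r]^-{N} & \hA(Nb,Nb') \ar[r]^-{q_s^*} & \hA(X_s,Nb')
}
\]
These are the hom objects between the $q_s$ in the comma $\M$-category
$\hA\downarrow N$. So $\cC$ is a small $\M$-category under
componentwise composition, and the two projections are $\M$-functors
$\cC\to\hA$ and $p:\cC\to\cB$.

When $s=\iota a$, the bottom row is the Yoneda isomorphism
$\cB(fa,b')\cong\hA(h_a,Nb')$. The top row is then an isomorphism
\[
\cC(\iota a,t)\cong\hA(h_a,X_t)\cong X_t(a),
\]
under which $p$ becomes $q_t(a)$. Taking $t=\iota a'$ gives
isomorphisms $\cC(\iota a,\iota a')\cong\cA(a,a')$ under which $p$
becomes $f_{a,a'}$. They respect composition and identities, since
$\cC\to\hA$ and the Yoneda embedding do. We obtain a fully faithful
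$\M$-functor $\iota:\cA\to\cC$ with $p\iota=f$.

\emph{Step 3: one square.} Let $s$ and $t$ be as above. The maps
$q_sk_s$ and $N(u)q_{\iota a}$ agree, since both correspond to $u$. So
the pair $\theta_s=(k_s,u)$ is an arrow $\iota a\to s$ of $\cC$, with
$p\theta_s=u$. It gives a commutative square
\[
\xymatrix{
\cC(s,t) \ar[r]^-{\theta_s^*} \ar[d]_{p}
& \cC(\iota a,t)\cong X_t(a) \ar[d]^{q_t(a)}\\
\cB(b,b') \ar[r]^-{u^*} & \cB(fa,b')
}
\]
Let $P=\cB(b,b')\times_{\cB(fa,b')}X_t(a)$. For $k=k_s$ and $q=q_t$,
the map \eqref{corner} reads
\[
\hA(X_s,X_t)\longrightarrow\hA(X_s,Nb')\times_{\cB(fa,b')}X_t(a).
\]
Its base change along $\cB(b,b')\to\hA(X_s,Nb')$ is the comparison map
$\cC(s,t)\to P$, which is therefore a trivial fibration.

The projection $P\to\cB(b,b')$ is a pullback of the fibration $q_t(a)$.
Hence \emph{$p$ is locally a fibration}. By Lemma \ref{yoneda}, $u^*$
is a weak equivalence between fibrant objects, so the projection
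$P\to X_t(a)$ is a weak equivalence by (M1). Hence $\theta_s^*$ is a
weak equivalence for every $t$. By Lemma \ref{yoneda} again,
\emph{$\theta_s$ is an equivalence}.

\emph{Step 4: conclusion.} Every object $s=(a,b,u)$ is isomorphic to
$\iota a$ in $[\cC]$, so $\iota$ is a DK-equivalence. Let $v:b\to b'$
be an isomorphism of $[\cB]$. By (M2), the composite $v[u]$ is the
class of an equivalence $u':fa\to b'$. Then $t=(a,b',u')$ is an object
of $\cC$, and $[\theta_t][\theta_s]^{-1}:s\to t$ is an isomorphism of
$[\cC]$ whose image is $[u'][u]^{-1}=v$. So $p$ is a DK-fibration.
\end{proof}

\begin{proposition}\label{pullback}
Let $\cB$ and $\cY$ be locally fibrant, $g:\cB\to\cY$ an $\M$-functor
and $p:\cX\to\cY$ a DK-fibration. Then the projection
$\cP=\cB\times_\cY\cX\to\cB$ is a DK-fibration.
\end{proposition}
\begin{proof}
The projection is locally a pullback of a fibration. Let $(b,x)$ be an
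object of $\cP$. By (M2), any isomorphism of $[\cB]$ starting at $b$ is
the class of an equivalence $v:b\to b'$. Lift $[gv]$ to an isomorphism
$x\to x'$ of $[\cX]$. By (M2), this is the class of an equivalence $w$
with $pw=gv$. Then $(v,w):(b,x)\to(b',x')$ is an arrow of $\cP$ over
$v$. For any object $(c,z)$ of $\cP$, precomposition with it is the map
\[
\cB(b',c)\times_{\cY(gb',gc)}\cX(x',z)\longrightarrow
\cB(b,c)\times_{\cY(gb,gc)}\cX(x,z)
\]
induced by $v^*$, $(gv)^*$ and $w^*$. These three maps are weak
equivalences by Lemma \ref{yoneda}, hence so is $(v,w)^*$ by (M1). By
the same lemma, $(v,w)$ is an equivalence.
\end{proof}

\end{document}
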